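\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\roman*.,leftmargin=8mm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\mb}{\mathbf}
\newcommand{\bth}{\boldsymbol\theta}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\gJL}{\gamma_{\mathrm{JL}}}
\newcommand{\rhi}{\rho_{\mathrm{hi}}}
\newcommand{\rlo}{\rho_{\mathrm{lo}}}
\newcommand{\case}[1]{\underline{\textbf{#1}}}

\begin{document}

\begin{center}
{\LARGE\textbf{Sharp linear and nonlinear stability of\\[2mm] liquid Lane--Emden stars}}

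\vspace{3mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We classify the liquid Lane--Emden stars in $\R^d$, $d\geq3$, $1\leq\gamma\leq2$, by their stability against perturbations with no symmetry. Let $\kappa$ be the central density and $\kappa_1$ the first critical point of the mass. A star is linearly stable if and only if $\kappa\leq\kappa_1$, and $\kappa_1=\infty$ if and only if $\gamma\geq2(d-1)/d$ or $\gamma\leq2-4/(d-2\sqrt{d-1})$. It is nonlinearly stable in the energy distance, for as long as the perturbed solution exists, if and only if $\kappa<\kappa_1$ and $\gamma\geq2d/(d+2)$. In particular the star of maximal mass is nonlinearly unstable although it has no growing mode.
\end{abstract}

\section{Introduction}

A self-gravitating liquid filling a moving region $\Omega(t)\subset\R^d$, $d\geq3$, has density $\rho$, velocity $\mb u$ and potential $\phi$ governed by the \emph{Euler--Poisson system}
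\begin{equation}\label{EP}
\partial_t\rho+\nabla\cdot(\rho\mb u)=0,\qquad
\rho(\partial_t+\mb u\cdot\nabla)\mb u+\nabla p+\rho\nabla\phi=\mb0,\qquad
\Delta\phi=4\pi\rho .
\end{equation}
The first two equations hold in $\Omega(t)$. In the third, $\rho$ is extended by zero and $\phi$ vanishes at infinity. The equation of state is
\[p=\rho^\gamma-1,\qquad1\leq\gamma\leq2.\]
The boundary moves with the fluid and carries zero pressure, so the density jumps there from $1$ to $0$.

For each $\kappa>1$ there is one radial steady state $(\bar\rho,\mb0)$ with $\bar\rho(0)=\kappa$, the \emph{liquid Lane--Emden star}. We write $R$ for its radius, $\bar\phi$ for its potential, $M_\kappa=4\pi\int_0^R\bar\rho r^{d-1}dr$ for its (normalised) mass and $g=\bar\phi'(R)$ for its surface gravity. Three exponents will matter:
\[\gJL=2-\frac4{d-2\sqrt{d-1}}\quad<\quad\gamma_\sharp=\frac{2d}{d+2}\quad<\quad\gamma_*=\frac{2(d-1)}d.\]
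Note that $\gJL\geq1$ exactly when $d\geq10$.

\subsection{History and Background}

Since a constant in the pressure exerts no force, these stars are also the polytropic spheres confined by an external pressure. Astrophysicists have long associated their loss of stability with a maximum of the mass; see Bonnor \cite{Bo} and Chavanis \cite{Cha}.

Lam \cite{L1} proved radial linear stability for $\gamma\geq\gamma_*$ and for $\kappa$ near $1$, and linear instability for large $\kappa$ when $\gamma<\gamma_*$ and $d<10$. He later showed in $\R^3$ that non-radial perturbations produce no further growing modes \cite{L2}. In \cite{L3} he proved a turning point principle, the liquid analogue of that of Lin and Zeng \cite{LZ}: the number of radial growing modes changes only at critical points of $M_\kappa$, according to the bending of the mass--radius curve. As $\kappa\to\infty$, he found that this number diverges if $\gJL<\gamma<\gamma_\sharp$, and otherwise has a finite limit, equal to $1$ if $\gamma=\gamma_\sharp$. Whether stars of large central density are stable for $\gamma\leq\gJL$ is left open there.

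On the nonlinear side, local well-posedness in $\R^3$ is due to Ginsberg, Lindblad and Luo \cite{GLL}. Hao and Miao \cite{HM} proved nonlinear instability for $d=3$, $\gamma<4/3$ and sufficiently large $\kappa$. We know of no earlier nonlinear stability theorem for these stars. For gaseous stars, instability was proved by Jang \cite{J}. Stability conditional on existence was proved by Rein \cite{R} and by Lin, Wang and Zhu \cite{LWZ}, and the latter removed the condition for radial weak solutions.

\subsection{Statement of main results and plan for the paper}

A star is \emph{linearly stable} if the linearised system (Section \ref{S:lin}) has no exponentially growing mode. Our first theorem completes the linear theory.

\begin{theorem}\label{T:lin}
Let $d\geq3$ and $1\leq\gamma\leq2$. The critical points $\kappa_1<\kappa_2<\cdots$ of $M_\kappa$ are non-degenerate, and there are
\begin{enumerate}
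\item none when $\gamma\geq\gamma_*$ or $\gamma\leq\gJL$, in which case we set $\kappa_1=\infty$;
\item exactly one when $\gamma_\sharp\leq\gamma<\gamma_*$;
\item infinitely many when $\gJL<\gamma<\gamma_\sharp$.
\end{enumerate}
The star of central density $\kappa$ has exactly $\#\{j:\kappa_j<\kappa\}$ growing modes, all of them radial. Thus it is linearly stable if and only if $\kappa\leq\kappa_1$.
\end{theorem}

The main additions to \cite{L1,L2,L3} are the case $\gamma\leq\gJL$ and the exact count for $\gamma_\sharp<\gamma<\gamma_*$. We prove the whole statement, because the nonlinear theory uses it in a dual form.

Introduce the enthalpy and the internal energy density
\[h(\rho)=\int_1^\rho\gamma s^{\gamma-2}ds,\qquad\Phi(\rho)=\int_1^\rho h(s)\,ds\quad(\rho>0),\qquad\Phi(0)=0.\]
Then $\rho\Phi'-\Phi=p$ for $\rho>0$, and $\Phi(0+)=1$. The energy is
\[E(\rho,\mb u)=\int_{\R^d}\Big(\frac12\rho|\mb u|^2+\Phi(\rho)-\frac1{8\pi}|\nabla\phi|^2\Big)dx.\]
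Put $U=\bar\phi(R)-\bar\phi$. The steady state equation says that $U=h(\bar\rho)$ in $B_R$, while $U<0$ for $|x|>R$. Hence
\[e(x,\rho):=\Phi(\rho)-\Phi(\bar\rho)-U(\rho-\bar\rho)\geq0\qquad\text{for all }\rho\geq0.\]

\begin{definition}
A \emph{state} is a pair $(\rho,\mb u)$ with $0\leq\rho\in L^1\cap L^{2d/(d+2)}$ and $\rho|\mb u|^2,\Phi(\rho)\in L^1$. Its \emph{energy distance} $\cD$ from the star is the infimum, over all translates of the state, of
\[\int_{\R^d}\Big(\frac12\rho|\mb u|^2+e(x,\rho)+\frac1{8\pi}|\nabla\phi-\nabla\bar\phi|^2\Big)dx.\]
A classical or weak solution on $[0,T)$, $T\leq\infty$, is \emph{admissible} if it is a state at each time, $\int\rho$ is constant, $E(t)\leq E(0)$, and $t\mapsto\nabla\phi(t)$ is continuous in $L^2$. The star is \emph{nonlinearly stable} if for each $\epsilon>0$ there is $\delta>0$ such that every admissible solution with $\cD(0)<\delta$ has $\cD(t)<\epsilon$ on $[0,T)$.
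\end{definition}

Classical solutions are admissible, and the definition allows shocks. Up to translation, a small $\cD$ controls both $\|\rho-\bar\rho\|_{L^1}^2$ and the squared volume of the symmetric difference $\Omega\triangle B_R$ (Lemma \ref{L:L1}). Our main result is the following.

\begin{theorem}\label{T:non}
Let $d\geq3$, $1\leq\gamma\leq2$ and $\kappa>1$. The liquid Lane--Emden star is nonlinearly stable if and only if $\kappa<\kappa_1$ and $\gamma\geq\gamma_\sharp$. More precisely:
\begin{enumerate}
\item If $\kappa<\kappa_1$ and $\gamma\geq\gamma_\sharp$, there are $C,\delta>0$ such that every admissible solution with $\cD(0)<\delta$ satisfies $\cD(t)\leq C\cD(0)$ on $[0,T)$.
\item If $\kappa<\kappa_1$ and $\gamma<\gamma_\sharp$, the same holds for admissible solutions with $\sup_t\|\rho(t)\|_{L^\alpha}\leq A$, for any fixed $\alpha>d(2-\gamma)/2$ and $A<\infty$. The constants then depend on $\alpha$ and $A$.
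\item If $\kappa\geq\kappa_1$, there is a radial classical solution on $(-\infty,0]$ with $\cD(0)>0$ and $\cD(t)\to0$ as $t\to-\infty$. Its displacement from the star is of order $e^{\lambda t}$ for some $\lambda>0$ if $\kappa>\kappa_1$, and of order $t^{-2}$ if $\kappa=\kappa_1$.
\item If $\gamma<\gamma_\sharp$, then for every $\kappa>1$ and $\epsilon>0$ there is a smooth radial solution with $\cD(0)<\epsilon$ and $\cD(t_1)>1/\epsilon$ at some $t_1>0$.
\end{enumerate}
\end{theorem}

In $\R^3$, for example, the nonlinearly stable stars are those with $\gamma\geq4/3$, together with those with $6/5\leq\gamma<4/3$ and $g^2<8\pi\gamma/(4-3\gamma)$ (see Section \ref{S:stars}).

As in \cite{R}, parts i and ii are conditional: they hold throughout the life of any admissible solution, but we do not prove global existence. The data in part iv are small in energy but large in $L^\infty$. Whether smallness in a stronger norm can replace the bound assumed in part ii is not decided here.

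Section \ref{S:stars} counts the critical points of the mass, and Section \ref{S:lin} proves Theorem \ref{T:lin}. Section \ref{S:stab} proves parts i and ii of Theorem \ref{T:non} by the duality method of \cite{LWZ} (see also Lemou, M\'ehats and Rapha\"el \cite{LMR}). The new difficulty is the density jump, which gives the dual integrand a corner. Section \ref{S:inst} proves parts iii and iv. For iii we use high order approximate solutions, as in Grenier \cite{G}; at $\kappa_1$ these are series in $1/t$, like those of Kozlov and Palamodov \cite{KP} in classical mechanics. For iv we compare with a collapsing dust, an idea used for gaseous stars by Guo, Had\v zi\'c and Jang \cite{GHJ}.

\section{Liquid Lane--Emden stars and their properties}\label{S:stars}

\subsection{Dynamical system formulation}

Let $\varrho$ be the gaseous profile of unit central density, defined by
\[\gamma\varrho^{\gamma-2}\varrho'=-\frac m{r^{d-1}},\qquad m(r)=4\pi\int_0^r\varrho s^{d-1}ds,\qquad\varrho(0)=1.\]
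It is a smooth radial function which decreases strictly to $0$ on its maximal interval $[0,r_{\max})$, $r_{\max}\leq\infty$; see \cite[Section 2]{L1}. Put
\[b=1-\gamma/2,\qquad\nu=db-1=\tfrac d2(\gamma_*-\gamma),\]
and define $r_\kappa$ by $\varrho(r_\kappa)=1/\kappa$. By scaling,
\begin{equation}\label{scale}
\bar\rho(r)=\kappa\varrho(\kappa^br)\quad(r\leq R),\qquad R=\kappa^{-b}r_\kappa,\qquad M_\kappa=\kappa^{-\nu}m(r_\kappa).
\end{equation}
We use the classical homology variables \cite{Ch}, $X=rm'/m$ and $Y=-r\varrho'/\varrho$, both positive. With a dot denoting $d/d\tau$, $\tau=\ln r$, they satisfy
\begin{equation}\label{LV}
\dot X=X(d-X-Y),\qquad\dot Y=Y\big(X+(\gamma-1)Y-(d-2)\big),
\end{equation}
and $(X,Y)\to(d,0)$ as $\tau\to-\infty$. For $\gamma<\gamma_*$ the system has the positive equilibrium $Y_*=1/b$, $X_*=d-Y_*=\nu Y_*$, which our non-constant orbit never meets.

Let $Z=X/Y-\nu$, so that $Z\to+\infty$ as $\tau\to-\infty$. From (\ref{scale}) and $X/Y=4\pi\gamma\varrho^\gamma r^{2d-2}/m^2$ we get
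\begin{equation}\label{dM}
\frac{d\ln M_\kappa}{d\ln\kappa}=Z(r_\kappa)=\frac{4\pi\gamma}{g^2}-\nu.
\end{equation}
Moreover
\begin{equation}\label{ratio}
\frac d{d\tau}\ln\frac XY=2(d-1)-2X-\gamma Y,\qquad\text{which equals }2(d-1)(1-bY)\text{ where }Z=0.
\end{equation}
A multiple zero of $Z$ would therefore be the equilibrium. So all zeros of $Z$ are simple, and all critical points of $M_\kappa$ are non-degenerate.

\subsection{Critical points of the mass}

\begin{proposition}\label{P:count}
The number of zeros of $Z$ is $0$, $1$ and $\infty$ in cases i, ii and iii of Theorem \ref{T:lin} respectively.
\end{proposition}
\begin{proof}
If $\gamma\geq\gamma_*$, then $\nu\leq0$ and $Z>0$. Three cases remain.

\case{Case 1: $\gamma_\sharp\leq\gamma<\gamma_*$}

Let $V=2X+\gamma Y-2d$. By (\ref{LV}), $\dot V=((\gamma-1)Y-X)V+((d+2)\gamma-2d)Y$. This gives the Pohozaev-type identity
\[\frac d{d\tau}\big(m\varrho^{\gamma-1}V\big)=((d+2)\gamma-2d)\,m\varrho^{\gamma-1}Y\geq0.\]
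Hence $V\geq0$, and by (\ref{ratio}) the derivative of $\ln(X/Y)$ is $-V-2\leq-2$. So $X/Y$ decreases strictly, and it tends to $0$ if $r_{\max}=\infty$. It also tends to $0$ if $r_{\max}<\infty$, since $\varrho\to0$. Thus it takes the value $\nu>0$ exactly once.

\case{Case 2: $\gJL<\gamma<\gamma_\sharp$}

For $\gamma<\gamma_\sharp$ we have $r_{\max}=\infty$, and $r^{1/b}\varrho$ and $r^{1/b-d}m$ converge to their constant values on the singular steady state \cite[Section 2.5]{L1}. That is, $(X,Y)\to(X_*,Y_*)$. The eigenvalues of (\ref{LV}) at this point are
\[Y_*-1-\frac d2\pm\sqrt{(Y_*-d/2)^2-(d-1)}.\]
In the present case $d/2-\sqrt{d-1}<Y_*<d/2+1$, so the point is a stable focus. The orbit crosses the line $X=\nu Y$ through it infinitely often.

\case{Case 3: $\gamma\leq\gJL$}

Now $Y_*\leq d/2-\sqrt{d-1}$, which is the condition of Joseph and Lundgren \cite{JL}. It implies $4X_*Y_*\leq(d-2)^2$ and $k:=(d-2)/(2Y_*)>1$. We claim that
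\[Y<Y_*\qquad\text{and}\qquad L:=X-X_*+k(Y-Y_*)<0\]
along the whole orbit. Both hold near $\tau=-\infty$, where $L\to(1-k)Y_*$. Consider the first time at which one of them fails. If $Y=Y_*$ at that time, then $\dot Y\geq0$ gives $X\geq X_*$ and $L\leq0$ gives $X\leq X_*$, so the orbit meets the equilibrium, which is impossible. Otherwise $L=0$, $Y<Y_*$ and $X>X_*$. Using $X_*+(\gamma-1)Y_*=d-2$ we find
\[\frac{\dot L}{Y_*-Y}=k(k+1-\gamma)Y-(k-1)X<Y_*k^2-(d-2)k+X_*=X_*-\frac{(d-2)^2}{4Y_*}\leq0.\]
This contradicts $\dot L\geq0$ and proves the claim. By (\ref{ratio}), $\dot Z>0$ at any zero of $Z$. Since $Z$ is initially positive, it has no zero.
\end{proof}

In Case 1, (\ref{dM}) shows that $\kappa<\kappa_1$ is equivalent to $g^2<4\pi\gamma/\nu$.

\section{Linear stability}\label{S:lin}

\subsection{The linearised operator and its dual}

Let $\cH=\dot H^1(\R^d)$, with norm $\|\psi\|_\cH^2=\frac1{4\pi}\int|\nabla\psi|^2$. Define the finite measure
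\[d\mu=\frac{\mb1_{B_R}}{h'(\bar\rho)}\,dx+\frac1g\,dS|_{\partial B_R},\]
and let $L^2_0(\mu)$ be the space of functions of $\mu$-mean zero. Writing $\psi_\mu$ for the $\mu$-mean of $\psi$, set
\[\cT:\cH\to L_0^2(\mu),\qquad\cT\psi=\psi-\psi_\mu.\]
This operator is compact by the Rellich and trace theorems. Its adjoint is given by $-\Delta\cT^*f=4\pi f\mu$.

A displacement $\bth$ changes the density, to first order, by the distribution $-\nabla\cdot(\bar\rho\bth)=f_{\bth}\mu$ on $\R^d$, where
\[f_{\bth}=-h'(\bar\rho)\nabla\cdot(\bar\rho\bth)\ \text{ in }B_R,\qquad f_{\bth}=g\,\bth\cdot\mb n\ \text{ on }\partial B_R.\]
The enthalpy changes by $f_{\bth}$ and the potential by $-\cT^*f_{\bth}$. So the linearised system is (compare \cite{L2})
\[\partial_t^2\bth+\mb L\bth=\mb0,\qquad\mb L\bth=\nabla(f_{\bth}-\cT^*f_{\bth}),\qquad\nabla\cdot\bth|_{\partial B_R}=0.\]
We realise $\mb L$ as the self-adjoint operator on $L^2(B_R,\bar\rho\,dx)^d$ associated with the form
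\[\mathcal Q[\bth]=\|f_{\bth}\|_{L^2(\mu)}^2-\|\cT^*f_{\bth}\|_\cH^2,\qquad f_{\bth}\in L^2(\mu).\]
The form is closed and bounded below, since $\|\cT^*f_{\bth}\|^2_\cH\leq4\pi\int\bar\rho^2|\bth|^2$. The \emph{growing modes} are the eigenfunctions with negative eigenvalue. Solving a Neumann problem shows that $\bth\mapsto f_{\bth}$ maps onto $L_0^2(\mu)$. So the Morse index of $\mathcal Q$ is the number of eigenvalues of $\cT\cT^*$ greater than $1$. It is finite, and hence equals the number of growing modes.

The operators $\cT\cT^*$ and $\cT^*\cT$ have the same non-zero eigenvalues, with multiplicity. Both preserve the splitting into radial functions and functions with vanishing spherical means. The second kind is handled by the usual argument for the Antonov--Lebovitz theorem (see \cite{LZ,L2}).

\begin{lemma}\label{L:nonrad}
On functions with vanishing spherical means, $\cT^*\cT\leq1$. The eigenspace for the eigenvalue $1$ is spanned by $\partial_1\bar\phi,\dots,\partial_d\bar\phi$.
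\end{lemma}
\begin{proof}
Differentiating the Poisson equation gives $-\Delta\partial_i\bar\phi=4\pi(\partial_i\bar\phi)\mu$, so each $\partial_i\bar\phi$ is such an eigenfunction. Let $w=\bar\phi'>0$. For $\psi=v(r)\mathcal Y$, with $\mathcal Y$ a normalised spherical harmonic of degree $l\geq1$ and $v\in C_c^\infty(0,\infty)$, this equation and an integration by parts give
\[4\pi\big(\|\psi\|_\cH^2-\|\cT\psi\|^2_{L^2(\mu)}\big)=\int_0^\infty\Big(w^2\big((v/w)'\big)^2+\frac{l(l+d-2)-(d-1)}{r^2}v^2\Big)r^{d-1}dr.\]
By density and Fatou's lemma this holds with ``$\geq$'' whenever $\psi\in\cH$. The right side is non-negative, and for $v\neq0$ it vanishes only if $l=1$ and $v/w$ is constant.
\end{proof}

\subsection{Radial perturbations}

Let $y=|x|$ and $\bth=\chi(y)x$, and put
\[q=q_\chi=d\chi+y\chi',\qquad\Pi=\bar\rho^\gamma.\]
Then $\chi=y^{-d}\int_0^yq s^{d-1}ds$. The map $q\mapsto f_{\bth}$ is a bijection from $L^2((0,R),y^{d-1}dy)$ onto the radial part of $L^2_0(\mu)$. Indeed, either $q\in L^2$ or $f_{\bth}\in L^2$ implies $|\chi|\lesssim y^{-d/2}$ by Cauchy--Schwarz, and the remaining term $\bar\rho'y\chi$ in $\nabla\cdot(\bar\rho\bth)=\bar\rho q+\bar\rho'y\chi$ is then square integrable.

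For radial fields, $\nabla\cT^*f_{\bth}=4\pi\bar\rho\bth$. With $w=\bar\phi'=-\Pi'/\bar\rho$, this gives
\[\frac{\mathcal Q[\bth]}{|\mathbb S^{d-1}|}=\int_0^R\big(\gamma\Pi q^2+2\Pi'y\chi q-(w\bar\rho'+4\pi\bar\rho^2)y^2\chi^2\big)y^{d-1}dy+gR^{d+1}\chi(R)^2.\]
The cross term is $-\bar\rho wy^{1-d}((y^d\chi)^2)'$. Integrating it by parts and using $w'=4\pi\bar\rho-(d-1)w/y$, we find that the right side equals
\begin{equation}\label{Q}
Q[\chi]=\int_0^R\gamma\Pi q^2y^{d-1}dy-2(d-1)\int_0^R|\Pi'|\chi^2y^ddy.
\end{equation}
This is the quadratic form of \cite{L1}, written in terms of $q$.

\begin{proposition}\label{P:Morse}
The Morse index of $Q$ is $\#\{j:\kappa_j<\kappa\}$. Its kernel is one-dimensional if $\kappa$ is one of the $\kappa_j$, and trivial otherwise.
\end{proposition}
\begin{proof}
By scaling we may replace $\Pi$ by $\varrho^\gamma$ and $R$ by $r=r_\kappa$. Write $Q=A_r-B_r$ as in (\ref{Q}). The map $q\mapsto\chi\in L^2(y^{d+1}dy)$ is Hilbert--Schmidt and $|\Pi'|\sim y$. So $B_r$ is compact and positive relative to $A_r$; let $\Lambda_1(r)\geq\Lambda_2(r)\geq\dots>0$ be its eigenvalues. Rescaling to $(0,1)$ shows that they are continuous in $r$ and are $O(r^2)$ as $r\to0$. An eigenfunction satisfies $\Lambda\gamma\Pi q(y)=2(d-1)\int_y^r|\Pi'|\chi$, that is,
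\begin{equation}\label{EL}
\Lambda\gamma(\Pi q)'=2(d-1)\Pi'\chi,\qquad q(r)=0.
\end{equation}
By uniqueness for this ODE, the eigenvalues are simple and $\chi(r)\neq0$.

Each $\Lambda_j$ is strictly increasing. To see this, take $r'>r$ and $q\neq0$ in the span of the first $j$ eigenfunctions, and extend $q$ by zero. Then $A_{r'}=A_r$ and $B_{r'}\geq B_r\geq\Lambda_j(r)A_r$. The last inequality is strict unless $q$ is a $j$th eigenfunction, and in that case the previous one is strict because $\chi(r)\neq0$. The min-max principle gives $\Lambda_j(r')>\Lambda_j(r)$.

So the index of $Q$ is the number of $r'<r$ for which $1$ is an eigenvalue. Using (\ref{LV}) and $2\nu+\gamma=2(d-1)b$, one checks that
\[\chi_0=b-\frac\nu X,\qquad q_{\chi_0}=1-\frac{\nu Y}X=\frac YXZ\]
solves the ODE in (\ref{EL}) with $\Lambda=1$. (Up to a factor, this is the marginal mode of \cite{L3}.) It is smooth and $\chi_0(0)=1/d$. By reduction of order, any independent solution grows like $y^{-d}$ at the origin, which the bound $|\chi|\lesssim y^{-d/2}$ excludes. Hence $1$ is an eigenvalue exactly when $Z(r')=0$, and (\ref{dM}) concludes the proof.
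\end{proof}

Radial fields reduce $\mb L$, and by Lemma \ref{L:nonrad} they carry its whole Morse index. So Propositions \ref{P:count} and \ref{P:Morse} complete the proof of Theorem \ref{T:lin}.

If $\kappa<\kappa_1$, all radial eigenvalues of $\cT^*\cT$ are less than $1$. By Lemma \ref{L:nonrad} and compactness there is then $\vartheta\in(0,1)$ such that
\begin{equation}\label{gap}
\|\psi-\psi_\mu\|_{L^2(\mu)}^2\leq\vartheta\|\psi\|_\cH^2\qquad\text{whenever }\psi\perp\partial_1\bar\phi,\dots,\partial_d\bar\phi\text{ in }\cH.
\end{equation}

\section{Nonlinear stability}\label{S:stab}

\subsection{The relative energy}

Given a state, write
\[\sigma=\rho-\bar\rho,\qquad\psi=\bar\phi-\phi,\qquad\mathcal K=\frac12\int\rho|\mb u|^2,\qquad I=\int e(x,\rho).\]
Then $\int\psi\sigma=\|\psi\|_\cH^2$, and expanding the field energy gives
\begin{equation}\label{rel}
E(\rho,\mb u)-E(\bar\rho,\mb0)-\bar\phi(R)\int\sigma=\mathcal K+I-\frac12\|\psi\|_\cH^2.
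\end{equation}
We split $\rho=\rlo+\rhi$ with $\rlo=\min(\rho,2\kappa)$. For $s\geq2\kappa$ we have $h(s)-U\geq h(s)-h(s/2)\gtrsim s^{\gamma-1}$. Integrating from $2\kappa$ to $\rho$,
\begin{equation}\label{hi}
e(x,\rho)\geq e(x,\rlo)+c_0(\rhi+\rhi^\gamma)
\end{equation}
for some $c_0>0$.

\begin{lemma}\label{L:L1}
Let $\Omega=\{\rho>0\}$. If $I\leq1$, then $\|\sigma\|_{L^1}+|\Omega\triangle B_R|\lesssim\sqrt I$.
\end{lemma}
\begin{proof}
On $\Omega\cap B_R$, convexity gives $e\gtrsim\min(\sigma^2,|\sigma|)$, so $\int_{\Omega\cap B_R}|\sigma|\lesssim\sqrt I$. On $B_R\setminus\Omega$ we have $e=\bar\rho^\gamma-1$, and on $\Omega\setminus B_R$ we have $e=\Phi(\rho)+|U|\rho$. Note that $\Phi(\rho)\gtrsim1+\rho$ for $\rho\in(0,\frac12]\cup[2,\infty)$. Hence on $\Omega\triangle B_R$,
\[e\gtrsim\min\big(1,\big||x|-R\big|\big)(1+|\sigma|)\qquad\text{and}\qquad1+|\sigma|\lesssim1+e.\]
Use the second bound within distance $\sqrt I$ of $\partial B_R$, and the first elsewhere.
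\end{proof}

\subsection{The dual functional}

Let $P(z)=\sup_{0\leq s\leq2\kappa}(zs-\Phi(s))$. Then $P(z)=0$ for $z\leq0$ and $P'(z)=\min(h^{-1}(z),2\kappa)$ for $z>0$. In particular $P'$ jumps by $1$ at $z=0$, and $P(U)=U\bar\rho-\Phi(\bar\rho)$. For any function $f$, the definition of $P$ gives
\begin{equation}\label{Young}
e(x,\rlo)\geq f(\rlo-\bar\rho)-\big(P(U+f)-P(U)-\bar\rho f\big).
\end{equation}
Let $G(f)$ be the integral over $\R^d$ of the last bracket. The next lemma shows that the corner of $P$ contributes the surface part of $\mu$, with an error controlled by the $\dot H^1$ norm alone.

\begin{lemma}\label{L:dual}
Let $f=\psi+c$ with $\psi\in\cH$ and $c\in\R$, and let $n=\|\psi\|_\cH+|c|$. Then
\[G(f)\leq\frac12\int f^2d\mu+o(n^2)\qquad\text{as }n\to0.\]
\end{lemma}
\begin{proof}
Let $2^*=2d/(d-2)$. Outside $B_{2R}$, $U$ is bounded above by a negative constant. For small $c$ the integrand there is $P(U+f)\lesssim|\psi|^{2^*}$, which contributes $O(n^{2^*})$.

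In $B_{2R}$ we have $\|f\|_{L^{2^*}}\lesssim n$. Fix $\epsilon\in(0,g/4)$, and then a small $\delta>0$ such that $|U|\geq(g-\epsilon)||x|-R|$ in the layer $\mathcal S=\{||x|-R|<\delta\}$. Write $P(z)=z_++P_1(z)$. Then $P_1\in C^{1,1}(\R)$, and $P_1''$ is continuous except at $0$ and $h(2\kappa)$. Also $P_1'(U)+\mb1_{U>0}=\bar\rho$ and $P_1''(U)=\mb1_{B_R}/h'(\bar\rho)$ off $\partial B_R$.

On $B_{2R}\setminus\mathcal S$, $U$ stays away from $0$ and $h(2\kappa)$, so
\[P_1(U+f)-P_1(U)-P_1'(U)f\leq\big(\tfrac12P_1''(U)+\epsilon\big)f^2+C_{\epsilon,\delta}|f|^{2^*}.\]
On $\mathcal S$ the left side is at most $Cf^2$, and $\int_{\mathcal S}f^2\lesssim\delta^{2/d}n^2$ by H\"older's inequality.

The contribution of $z_+$ is
\[(U+f)_+-U_+-\mb1_{U>0}f=\big(-\operatorname{sgn}(U)f-|U|\big)_+.\]
On $B_{2R}\setminus\mathcal S$ this is at most $C_\delta|f|^{2^*}$. In $\mathcal S$ write $x=(R+s)\omega$ with $|\omega|=1$, and let $J(\omega)=\int_{R-\delta}^{R+\delta}|\partial_r\psi(r\omega)|^2dr$. Then $\int J\,d\omega\lesssim n^2$, and for almost every $\omega$
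\[|f(x)-f(R\omega)|\leq\sqrt{|s|J}\leq\epsilon|s|+\frac J{4\epsilon}.\]
Since $\operatorname{sgn}U=-\operatorname{sgn}s$, it follows that
\begin{align*}
\int_{-\delta}^\delta\big(-\operatorname{sgn}(U)f-|U|\big)_+ds
&\leq\int_\R\big(\operatorname{sgn}(s)f(R\omega)-(g-2\epsilon)|s|\big)_+ds+\frac{\delta J}{2\epsilon}\\
&=\frac{f(R\omega)^2}{2(g-2\epsilon)}+\frac{\delta J}{2\epsilon}.
\end{align*}
Multiply by $(R+\delta)^{d-1}$, integrate in $\omega$ and use the trace inequality. Altogether,
\[G(f)\leq\frac12\int f^2d\mu+C\big(\epsilon+\delta^{2/d}+\delta/\epsilon\big)n^2+C_{\epsilon,\delta}n^{2^*}.\]
Now choose $\epsilon$, then $\delta$, then $n$ small.
\end{proof}

\begin{proposition}\label{P:coer}
Let $\kappa<\kappa_1$. There are $c,C,\delta_0>0$ such that every state with $\|\psi\|_\cH\leq\delta_0$ and $\psi\perp\partial_1\bar\phi,\dots,\partial_d\bar\phi$ satisfies
\[I-\frac12\|\psi\|_\cH^2\geq c\big(I+\|\psi\|_\cH^2\big)-C\Big(\int\sigma\Big)^2-C\|\rhi\|_{L^{2d/(d+2)}}^2.\]
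\end{proposition}
\begin{proof}
Take $f=(\psi-\psi_\mu)/\vartheta$ in (\ref{Young}), with $\vartheta$ from (\ref{gap}). Since $\rlo-\bar\rho=\sigma-\rhi$, (\ref{hi}) gives
\[I\geq\frac1\vartheta\Big(\|\psi\|_\cH^2-\psi_\mu\int\sigma-\int\psi\rhi\Big)+\Big(c_0+\frac{\psi_\mu}\vartheta\Big)\int\rhi-G(f).\]
As $|\psi_\mu|\lesssim\|\psi\|_\cH$, the coefficient of $\int\rhi$ is positive for small $\delta_0$. By Lemma \ref{L:dual} and (\ref{gap}), $G(f)\leq(\frac1{2\vartheta}+o(1))\|\psi\|_\cH^2$. With Sobolev's inequality we obtain
\[I\geq\Big(\frac1{2\vartheta}-o(1)\Big)\|\psi\|_\cH^2-C\|\psi\|_\cH\Big(\Big|\int\sigma\Big|+\|\rhi\|_{L^{2d/(d+2)}}\Big).\]
Since $\vartheta<1$, the claim follows from Young's inequality.
\end{proof}

\subsection{Stability results}

\begin{proof}[Proof of Theorem \ref{T:non}, i and ii]
In both cases there is $\beta>0$ such that
\begin{equation}\label{super}
\|\rhi\|^2_{L^{2d/(d+2)}}\lesssim I^{1+\beta}.
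\end{equation}
If $\gamma\geq\gamma_\sharp$, this follows from (\ref{hi}) and $\rhi^{2d/(d+2)}\leq\rhi+\rhi^\gamma$, with $\beta=2/d$. In case ii we have $\gamma<2d/(d+2)<\alpha$, and interpolation gives
\[\|\rhi\|^2_{L^{2d/(d+2)}}\leq\|\rhi\|_{L^\gamma}^{2s}A^{2(1-s)},\qquad\frac{d+2}{2d}=\frac s\gamma+\frac{1-s}\alpha.\]
The condition $\alpha>d(2-\gamma)/2$ is equivalent to $2s>\gamma$, so (\ref{hi}) again gives (\ref{super}).

The left side of (\ref{rel}) and $\int\sigma$ are unchanged when the state is translated. By admissibility and Lemma \ref{L:L1}, at all times the former is at most $\cD(0)$, and $(\int\sigma)^2\lesssim\cD(0)$.

Let $n(t)=\inf_{z\in\R^d}\|\bar\phi-\phi(t,\cdot+z)\|_\cH$. This is continuous, and $n(0)^2\leq2\cD(0)$. Fix a small $\delta_1<\min(\delta_0,\|\bar\phi\|_\cH)$ and suppose $n(t)\leq\delta_1$. The infimum is attained, because the squared norm tends to $\|\bar\phi\|_\cH^2+\|\phi\|_\cH^2$ as $|z|\to\infty$. Translate the state by a minimiser. Since $\nabla\bar\phi\in H^1$, differentiating in $z$ gives $\psi\perp\partial_i\bar\phi$.

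By (\ref{rel}), $I\leq\cD(0)+\delta_1^2/2$. So if $\delta_1$ and $\cD(0)$ are small, (\ref{super}) lets us absorb the last term in Proposition \ref{P:coer}. Together with (\ref{rel}) this gives
\[\cD(t)\leq\mathcal K+I+\tfrac12n(t)^2\leq C\cD(0).\]
In particular $n(t)\leq\delta_1/2$ when $\cD(0)$ is small enough. By continuity, $n(t)\leq\delta_1$ throughout $[0,T)$.
\end{proof}

\section{Nonlinear instability}\label{S:inst}

\subsection{Equations in Lagrangian coordinates}

Let $\eta(y,t)$ be the radius of the shell which encloses the same mass as the shell of radius $y\in[0,R]$ in the star. Radial solutions of (\ref{EP}) with the mass of the star are described by (see \cite[Section 3]{L1})
\[\partial_t^2\eta+\frac{y^{d-1}\bar\phi'(y)}{\eta^{d-1}}+\frac{\eta^{d-1}}{\bar\rho y^{d-1}}\partial_y\big(\Pi J^{-\gamma}\big)=0,\qquad J=\frac{\partial_y(\eta^d)}{dy^{d-1}},\qquad J(R,t)=1,\]
the density being $\bar\rho/J$. We substitute $\eta=y(1+d\xi)^{1/d}$. Then $J=1+q$ with $q=q_\xi=d\xi+y\partial_y\xi$, so the boundary condition becomes linear. Using $\bar\phi'=-\Pi'/\bar\rho$, the problem reads
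\begin{equation}\label{wave}
a[\xi]\,\partial_t^2\xi+\cL\xi=F[\xi],\qquad q_\xi(R,t)=0,
\end{equation}
where
\begin{align*}
a[\xi]&=(1+q)^{\gamma+1}(1+d\xi)^{-2(d-1)/d},\qquad\cL\xi=\frac{2(d-1)\Pi'\xi-\gamma\partial_y(\Pi q)}{\bar\rho y},\\
F[\xi]&=\frac{(d-1)a[\xi]}{1+d\xi}(\partial_t\xi)^2+\frac{\Pi'}{\bar\rho y}\big(a[\xi]-1-(\gamma+1)q+2(d-1)\xi\big).
\end{align*}
Note that $F$ vanishes to second order in $(\xi,q,\partial_t\xi)$.

As in \cite{L1}, we view functions of $y$ as radial functions on the ball $B\subset\R^{d+2}$ of radius $R$. There $\cL=-\gamma\bar\rho^{-1}\nabla\cdot(\Pi\nabla\,\cdot\,)+2\nu\Pi'/(\bar\rho y)$ is uniformly elliptic with smooth coefficients, and $q_\xi(R)=0$ is a Robin condition. With $\langle u,v\rangle=\int_0^Ruv\bar\rho y^{d+1}dy$ we have
\begin{equation}\label{Green}
\langle\cL u,v\rangle=Q[u,v]-\gamma R^dq_u(R)v(R).
\end{equation}
Let $\kappa\geq\kappa_1$. By Proposition \ref{P:Morse} the lowest eigenvalue of $\cL$ with the Robin condition is $-\lambda^2$, where $\lambda>0$ if $\kappa>\kappa_1$ and $\lambda=0$ if $\kappa=\kappa_1$. Let $\chi$ be a corresponding eigenfunction with $\langle\chi,\chi\rangle=1$. Let $F_2$ be the symmetric bilinear form giving the quadratic part of $F$ on time-independent functions.

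\begin{lemma}\label{L:fold}
If $\kappa=\kappa_1$, then $\beta_0:=\langle F_2(\chi,\chi),\chi\rangle\neq0$.
\end{lemma}
\begin{proof}
For small $s$, take the gaseous steady state of central density $\kappa e^s$ and cut it off where it encloses the mass $M_\kappa$. This gives a smooth family $\xi^s=su_1+s^2u_2+O(s^3)$ of solutions of $\cL\xi=F[\xi]$, which need not satisfy the boundary condition. We have
\[\cL u_1=0,\qquad\cL u_2=F_2(u_1,u_1).\]
Since $1+q_{\xi^s}(0)=e^{-s}$, $u_1$ is non-zero. As regular solutions of $\cL u=0$ are unique up to a factor, $u_1$ is a multiple of $\chi$. Thus $q_{u_1}(R)=0$ and $u_1(R)\neq0$.

The density at the cut is therefore $\rho_s=1-s^2q_{u_2}(R)+O(s^3)$. Rescaling it to $1$ produces the liquid star of central density $\kappa e^s/\rho_s$, whose mass is $\rho_s^\nu M_\kappa$. Comparing the terms of order $s^2$ in the logarithm of this mass,
\[-\nu q_{u_2}(R)=\frac12\frac{d^2\ln M_\kappa}{d(\ln\kappa)^2}\neq0.\]
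Finally $Q[u_1,u_2]=0$ by (\ref{Green}), so $\langle F_2(u_1,u_1),u_1\rangle=\langle\cL u_2,u_1\rangle=-\gamma R^dq_{u_2}(R)u_1(R)\neq0$.
\end{proof}

\subsection{\texorpdfstring{Instability for $\kappa\geq\kappa_1$}{Instability from the first turning point on}}

For $t\leq-1$ let
\[\varepsilon(t)=e^{\lambda t}\ \text{ if }\kappa>\kappa_1,\qquad\varepsilon(t)=t^{-2}\ \text{ if }\kappa=\kappa_1.\]
Fix an integer $n\geq d+6$. For functions on $(-\infty,-T]\times B$ define
\[|v|_j=\sum_{i=0}^j\|\partial_t^iv(t)\|_{H^{j-i}(B)},\qquad[v]_{j,K}=\sup_{t\leq-T}\varepsilon^{-K}|v|_j.\]
The usual product and composition estimates hold for $|\cdot|_{n-1}$ and $|\cdot|_{n-2}$. We need the following linear estimate, which is proved in the appendix.

\begin{lemma}\label{L:wave}
For each $A$ there are $C,K_0$ with the following property. Let $K\geq K_0$ and $\varepsilon(-T)\leq1/K$. Let $a$ and $f$ be smooth and radial, with $[a-1]_{n-1,1}\leq A$ and with $f=0$ for all sufficiently negative $t$. Then the problem $a\partial_t^2v+\cL v=f$, $q_v(R)=0$ has a unique smooth solution vanishing for sufficiently negative $t$, and
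\[[v]_{1,K}\leq\frac CK[f]_{0,K+1},\qquad[v]_{n,K}\leq\frac CK[f]_{n-1,K+1}.\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T:non}, iii]\leavevmode

\case{Step 1: approximate solution}

For any $K\geq2$ we construct $\Xi=\sum_{j=1}^{K+1}\varepsilon^j\xi_j$, with smooth $\xi_j$ satisfying the Robin condition and $\xi_1\neq0$ independent of $K$, such that
\[\mathcal R:=a[\Xi]\partial_t^2\Xi+\cL\Xi-F[\Xi]\qquad\text{satisfies}\qquad|\mathcal R|_{n-1}\leq C_K\varepsilon^{K+2}.\]
In both cases $\partial_t^2\Xi$ and $(\partial_t\Xi)^2$ are polynomials in $\varepsilon$, so it suffices to match powers of $\varepsilon$.

If $\kappa>\kappa_1$, take $\xi_1=\chi$. For $j\geq2$ the terms of order $\varepsilon^j$ express $(\cL+j^2\lambda^2)\xi_j$ through $\xi_1,\dots,\xi_{j-1}$, and this operator is invertible.

If $\kappa=\kappa_1$, we have $(\varepsilon^j)''=2j(2j+1)\varepsilon^{j+1}$ and $(\varepsilon^i)'(\varepsilon^j)'=4ij\varepsilon^{i+j+1}$. The equations are therefore $\cL\xi_1=0$ and
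\begin{align*}
\cL\xi_2&=-6\xi_1+F_2(\xi_1,\xi_1),\\
\cL\xi_{j+1}&=-2j(2j+1)\xi_j+2F_2(\xi_1,\xi_j)+(\text{terms in }\xi_1,\dots,\xi_{j-1})\qquad(j\geq2).
\end{align*}
Each is solvable if its right side is orthogonal to $\chi$. By Lemma \ref{L:fold} we can arrange this in the first by taking $\xi_1=6\chi/\beta_0$. For $j\geq2$, the previous equation determines $\xi_j$ up to adding $c\chi$. This addition changes the $\chi$-component of the right side by $(12-2j(2j+1))c$. The coefficient is non-zero, so a suitable $c$ exists.

\case{Step 2: exact solution}

The function $\xi=\Xi+v$ solves (\ref{wave}) if $q_v(R)=0$ and
\[a[\Xi+v]\partial_t^2v+\cL v=f[v]:=F[\Xi+v]-F[\Xi]-(a[\Xi+v]-a[\Xi])\partial_t^2\Xi-\mathcal R.\]
Given $K$, take $T$ so large that $|\Xi-\varepsilon\xi_1|_{n+1}\leq\varepsilon$ and $|\mathcal R|_{n-1}\leq\varepsilon^{K+1}$ for $t\leq-T$. For $v,\tilde v$ in the unit ball of $[\,\cdot\,]_{n,K}$ we then have
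\begin{gather*}
[a[\Xi+v]-1]_{n-1,1}\leq A,\qquad[f[v]]_{n-1,K+1}\leq A,\\
|f[v]-f[\tilde v]|_0\leq A\varepsilon|v-\tilde v|_1,\qquad|a[\Xi+v]-a[\Xi+\tilde v]|_0\leq A|v-\tilde v|_1,
\end{gather*}
with $A$ independent of $K$. Now fix $K$ large and then $T$ large.

Let $\omega$ be smooth, with $\omega=0$ on $(-\infty,0]$ and $\omega=1$ on $[1,\infty)$. Put $v^0=0$, and use Lemma \ref{L:wave} to define $v^{i+1}$ by
\[a[\Xi+v^i]\partial_t^2v^{i+1}+\cL v^{i+1}=\omega(t+i)f[v^i],\qquad q_{v^{i+1}}(R)=0.\]
The second estimate of the lemma gives $[v^i]_{n,K}\leq1$ for all $i$. The difference $v^{i+1}-v^i$ solves an equation with the same left side, whose right side is bounded in $|\cdot|_0$ by
\[C\varepsilon|v^i-v^{i-1}|_1+C\varepsilon^{K+1}\mb1_{t\leq2-i}.\]
The first estimate, with $K-1$ in place of $K$, gives for $i\geq3$
\[[v^{i+1}-v^i]_{1,K-1}\leq\tfrac12[v^i-v^{i-1}]_{1,K-1}+C\varepsilon(2-i).\]
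Since $\sum_i\varepsilon(2-i)<\infty$, the sequence converges in this norm, and by interpolation also locally in $C^2$. Its limit gives a classical solution $\xi=\Xi+v$ of (\ref{wave}) with $[v]_{n,K}\leq1$.

As $t\to-\infty$ we have $\xi=\varepsilon\xi_1+O(\varepsilon^2)$ in $H^n$ and $\partial_t\xi=\varepsilon'\xi_1+O(\varepsilon^2)$ in $H^{n-1}$. So $\cD(t)\to0$ by dominated convergence. Since $\varepsilon^2=o(\varepsilon')$, the kinetic energy, and hence $\cD(t)$, is positive for very negative $t$. A time translation finishes the proof.
\end{proof}

Starting this solution at earlier and earlier times shows that the star is not nonlinearly stable. As $n$ is arbitrary, the initial displacement and velocity can be made small in any prescribed Sobolev norm.

\subsection{\texorpdfstring{Instability for $\gamma<\gamma_\sharp$}{Instability below the energy critical exponent}}

Here we place a small dense core at the centre of the star. Its pressure is negligible, so it falls in like a dust.

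\begin{proof}[Proof of Theorem \ref{T:non}, iv]\leavevmode

\case{Step 1: the data}

Fix $\delta>0$. For large $N$ define $\ell$ and $V$ by $N^2\ell^{d+2}=\delta$ and $V=\ell\sqrt N$. Then $V$ is a constant multiple of $N^{(d-2)/(2d+4)}$. Because $\gamma<\gamma_\sharp$, we can fix an integer $k\geq2$ with
\begin{equation}\label{cold}
N^{(\gamma-1)/2+1/k}/V\to0\qquad\text{as }N\to\infty.
\end{equation}
Let $\Theta$ be the $k$th power of a smooth non-increasing function equal to $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Thus $|\Theta'|\lesssim\Theta^{1-1/k}$. Take zero initial velocity and, in $B_R$,
\[\rho_0(r)=\bar\rho+(N-\bar\rho)\Theta(r/\ell)-c_N\zeta(r).\]
Here $\zeta\geq0$ is a fixed bump function supported in $(R/4,R/2)$, and $c_N=O(N\ell^d)=o(1)$ is chosen so that the mass is that of the star. For large $N$ we have $\rho_0\geq1$ in $B_R$.

Since $N^\gamma\ell^d=\delta N^{\gamma-1}/V^2$, (\ref{cold}) gives $I\lesssim N^\gamma\ell^d\ln N+o(1)\to0$. Also $\|\psi\|_\cH^2\lesssim\|\sigma\|^2_{L^{2d/(d+2)}}\lesssim\delta+o(1)$. So $\cD(0)\leq C\delta$ for large $N$, with $C$ independent of $\delta$.

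\case{Step 2: rescaling}

Let $u$ be the radial velocity, $c=\sqrt\gamma\rho^{(\gamma-1)/2}$ the sound speed, $z=\int_1^\rho c(s)s^{-1}ds$ and $\Gamma=\partial_r\phi$. Measure $r$ in units of $\ell$, $t$ in units of $N^{-1/2}$, $(u,c,z)$ in units of $V$, and $\Gamma$ in units of $N\ell$. The radial equations become a diagonal system for $W=(u+z,u-z,\Gamma)$:
\begin{equation}\label{diag}
\begin{gathered}
\big(\partial_t+(u\pm c)\partial_r\big)(u\pm z)=-\Gamma\mp\frac{(d-1)cu}r,\qquad(\partial_t+u\partial_r)\Gamma=-\frac{(d-1)u\Gamma}r,\\
c=\frac{\sqrt\gamma}V+\frac{\gamma-1}2z.
\end{gathered}
\end{equation}
In the new variable, $|\partial_r\rho_0|\lesssim N^{1/k}\rho_0$. So by (\ref{cold}) the initial value of $z$ tends to $0$ in $C^1([\frac12,R/\ell])$. Moreover $\rho_0/N-\Theta=O(1/N)$ and $N\ell\to\infty$. So the initial value of $\Gamma$ differs from $4\pi r^{1-d}\int_0^r\Theta s^{d-1}ds$ by $o(1)$ in the same norm.

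With $1/V$ replaced by $0$, these limiting data have an explicit solution $W^0$ with $z=c=0$. Let
\[S''=-\frac{4\pi}dS^{1-d},\qquad S(0)=1,\quad S'(0)=0.\]
Then $S$ decreases to $0$ at a finite time $T_c$, and $|S'|\to\infty$ as $t\to T_c$. The particle starting at $y$ is at
\[r=yS\big(t\sqrt{\mathcal A(y)}\big),\qquad\mathcal A(y)=dy^{-d}\int_0^y\Theta s^{d-1}ds.\]
The function $\mathcal A$ is non-increasing, equal to $1$ on $[0,1]$, and a multiple of $y^{-d}$ for $y\geq2$. Hence $\partial_yr\geq S(t)>0$, and $W^0$ is bounded in $C^2$ on $[0,T]\times[0,\infty)$ for every $T<T_c$. Fix such a $T$.

\case{Step 3: comparison with the dust}

Solve (\ref{diag}) in the domain of determinacy $r_-(t)\leq r\leq r_+(t)$ of the interval $[\frac12,R/\ell]$. Here $r_-'=u+c$ and $r_+'=u-c$. By the classical theory of hyperbolic systems in one space dimension \cite{LY}, a unique smooth solution exists and continues while its $C^1$ norm is bounded and $r_-$ stays away from $0$. The continuity equation, which follows from (\ref{diag}), keeps $\rho$ and $c$ positive.

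Suppose $\|W-W^0\|_{C^1_r}\leq1$ and $r_-\geq S(T)/4$ up to some time $t\leq T$. Subtract the equations for $W$ and $W^0$, do the same for their $r$-derivatives, and integrate along the characteristics of $W$. This gives
\[\|W-W^0\|_{C_r^1}(t)\leq o(1)+C_T\int_0^t\big(\|W-W^0\|_{C^1_r}(s)+1/V\big)ds.\]
By Gr\"onwall's inequality $\|W-W^0\|_{C_r^1}=o(1)$, and then $r_-(t)=S(t)/2+o(1)$. So for large $N$ the solution exists up to time $T$. The Poisson equation is preserved, since $r^{1-d}\partial_r(r^{d-1}\Gamma)$ solves the same continuity equation as the density.

\case{Step 4: conclusion}

In the domain of determinacy of $[\frac12,1]$, uniqueness shows that the solution is the homogeneous collapse, with density $NS(t)^{-d}$ and velocity $u=rS'/S$. (This is an exact solution because its pressure gradient vanishes.) For large $N$ that domain contains $0.6\,S(t)\leq r\leq0.9\,S(t)$, so we can extend the solution to the centre by the same formula.

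In the original variables, the data agree with those of the star on $[R/2,R]$, and the elapsed time $t_1=T/\sqrt N$ tends to $0$. So the solution coincides with the star near $r_+$, and we extend it outwards by the star. This yields a smooth solution of the free boundary problem on $[0,t_1]$. The kinetic energy of the core gives
\[\cD(t_1)\geq c_dN\ell^dV^2S'(T)^2=c_d\,\delta\,S'(T)^2,\]
with $c_d>0$ depending only on $d$. Choose $\delta$ with $C\delta<\epsilon$, then $T$ close to $T_c$, then $N$ large.
\end{proof}

Parts i, iii and iv together give the equivalence stated in Theorem \ref{T:non}.

\appendix
\section{A weighted estimate for the linear wave equation}

\begin{proof}[Proof of Lemma \ref{L:wave}]
For large $K_0$ we have $\frac12\leq a\leq2$. Existence, uniqueness and smoothness are then standard for a linear wave equation with smooth coefficients, a Robin condition and vanishing data \cite{I}.

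Let $k=2\varepsilon'/\varepsilon$, which is $2\lambda$ or $4/|t|$. It is bounded and non-decreasing, with $k'\leq k^2$ and $\varepsilon\lesssim k^2$. Define
\[\mathcal E^2=\langle a\partial_tv,\partial_tv\rangle+Q[v]+k^2\langle v,v\rangle.\]
Since $Q[v]\geq-\lambda^2\langle v,v\rangle$ and $\cL$ is elliptic, $\|\partial_tv\|_{L^2}+k\|v\|_{H^1}\lesssim\mathcal E$. By (\ref{Green}),
\[(\mathcal E^2)'=2\langle f,\partial_tv\rangle+\langle(\partial_ta)\partial_tv,\partial_tv\rangle+2k^2\langle v,\partial_tv\rangle+2kk'\langle v,v\rangle.\]
As $|\partial_ta|\lesssim\varepsilon$ and $|f|_0\lesssim k^2\varepsilon^K[f]_{0,K+1}$, this gives
\[\mathcal E'\leq C_0\frac{\varepsilon'}\varepsilon\Big(\mathcal E+k\varepsilon^K[f]_{0,K+1}\Big).\]
Integrating from $-\infty$ and using the monotonicity of $k$,
\[\mathcal E\leq\frac{C_0}{K-C_0}\,k\varepsilon^K[f]_{0,K+1}.\]
Since $|v|_1\lesssim\mathcal E/k$, the first estimate follows.

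For $j\leq n-1$, the function $v_j=\partial_t^jv$ satisfies the Robin condition and the same equation with right side $\partial_t^jf-[\partial_t^j,a]\partial_t^2v$. The commutator is a sum of terms $\partial_t^ia\,\partial_t^{j-i+2}v$ with $1\leq i\leq j$. The two factors lie in Sobolev spaces of non-negative orders whose sum is at least $n-2>(d+2)/2$. So the commutator is bounded in $L^2$ by $C\varepsilon|v|_n$, and the first estimate gives
\[\sum_{j\leq n-1}[v_j]_{1,K}\lesssim\frac1K\big([f]_{n-1,K+1}+[v]_{n,K}\big).\]
For $j\leq n-2$, apply the elliptic estimate for the Robin problem to $\cL v_j=-v_{j+2}+\partial_t^j(f-(a-1)\partial_t^2v)$:
\[\|v_j\|_{H^{n-j}}\lesssim\|v_{j+2}\|_{H^{n-j-2}}+\|v_j\|_{L^2}+|f|_{n-2}+\varepsilon|v|_n.\]
Downward induction on $j$ yields
\[[v]_{n,K}\lesssim\Big(\frac1K+\varepsilon(-T)\Big)\big([f]_{n-1,K+1}+[v]_{n,K}\big).\]
The quantity $[v]_{n,K}$ is finite, so it can be absorbed when $K_0$ is large.
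\end{proof}

\end{document}
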